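\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\EL}{\mathcal{EL}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\FPML}{\mathcal{FPML}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\usc}{\textup{(USC)}}
\newcommand{\cc}{\textup{(CC)}}
\newcommand{\emb}{\textup{(EMB)}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Teich}{Teich}

\begin{document}

\title[Euclidean embeddings of ending lamination spaces]
{Euclidean embeddings\\ of ending lamination spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ending lamination space, curve complex, N\"obeling space, shrinking of a decomposition}
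\subjclass{Primary: 57K20; Secondary: 54B15, 57N35}

\begin{abstract}
We prove that the ending lamination space of a surface of genus $g$ with $p$ punctures embeds in $\R^{6g+2p-7}$, and that this dimension is the least possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an orientable hyperbolic surface of genus $g$ with $p$ punctures, and assume that $n=3g+p-4$ is positive. The Gromov boundary of the curve complex of $S$ was identified by E.~Klarreich \cite{klarreich} with the ending lamination space $\EL(S)$, and it is a well known problem to describe this space topologically. D.~Gabai \cite{gabai} showed that for $g=0$ it is the $n$-dimensional N\"obeling space (the case $n=1$ is due to S.~Hensel and P.~Przytycki \cite{hp}). He conjectured that in every genus it is homeomorphic to the set of points of $\R^{2n+1}$ with at most $k$ rational coordinates, for a certain $k\geq n$.

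The conjecture predicts in particular that $\EL(S)$ embeds in $\R^{2n+1}$. To our knowledge, no such embedding appears in the literature for a surface of positive genus, except for the twice punctured torus and the closed surface of genus two, which share their curve complexes with punctured spheres. Gabai's bound $\dim\EL(S)\leq 4g+p-4$ gives an embedding in $\R^{8g+2p-7}$. A better one comes from the work of C.~Leininger and S.~Schleimer \cite{ls}. They deduced from the ending lamination theorem \cite{bcm} that $\EL(S)$ is homeomorphic to a part of the boundary of a Bers slice, which places it in $\R^{2n+2}$.

Here we construct the predicted embedding in every genus. We do not address the conjectured homeomorphism itself. We write $\PML(S)$ for the $(2n+1)$-dimensional sphere of projective measured laminations with compact support, and $\FPML(S)$ for the set of those whose support is minimal and filling. The points of $\FPML(S)$ with a given support form a simplex. We denote the family of these simplices by $\G(S)$. By definition, $\EL(S)$ is the quotient space $\FPML(S)/\G(S)$.

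\begin{defin}\label{D:conditions}
Let $P$ be a polytopal complex\footnote{Polytopal complexes, partitions and stars are defined in section~\ref{S:preliminaries}.}, let $\G$ be a family of pairwise disjoint non-empty compact subsets of $P$, and let $X$ be the union of $\G$. We consider three conditions on $\G$.
\begin{enumerate}
\item[\usc] Each neighborhood $V$ in $P$ of an element $G$ of $\G$ contains a neighborhood $V'$ of $G$ such that all elements of $\G$ that meet $V'$ lie in $V$.
\item[\cc] There are partitions $T_1,T_2,\dots$ of $P$ into convex cells, each refining the preceding one, such that every $G\in\G$ lies in a single cell of each $T_j$ and is the intersection of the closed stars of these cells.
\item[\emb] There is a map $f\colon X\to P$ that is constant on the elements of $\G$ and induces an embedding of $X/\G$ in $P$.
\end{enumerate}
\end{defin}

We shall verify \emb\ for $\G(S)$, and so obtain the main result.

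\begin{thm}\label{T:main}
The space $\EL(S)$ embeds in $\R^{2n+1}$. No non-empty open subset of $\EL(S)$ embeds in $\R^{2n}$.
\end{thm}

The new part of theorem~\ref{T:main} is the first assertion. The second one follows quickly from results of Gabai and the van Kampen--Flores theorem.

The embedding is produced by a general shrinking theorem, in which $X$ need not be closed or locally compact.

\begin{thm}\label{T:shrink}
Condition \cc\ implies \emb. Suppose in addition that $Q$ is a subcomplex of $P$, that every point of $P\setminus Q$ is an element of $\G$, and that $A$ is a compact subset of $P\setminus Q$. Then $f$ can be chosen so that $f(X\cap Q)\subset Q$, $f(P\setminus Q)=P\setminus Q$ and $f$ is the identity on $A$.
\end{thm}

Convexity of the elements does not by itself guarantee that a decomposition can be shrunk \cite{armentrout}. Nor does theorem~\ref{T:shrink} reduce to shrinking a decomposition of the whole of $P$, since it may be impossible to extend $f$ continuously over $P$ (example~\ref{E:chain}).

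We borrow two classical devices. One is the radial contraction, slowed down across a sequence of nested sets, that R.~H.~Bing \cite{bing} and R.~J.~Bean \cite{bean} applied to starlike elements. The other is an induction on dimension, as in R.~D.~Edwards' proof of the cell-like approximation theorem (see \cite{daverman} for both). Unlike theirs, our contractions are only open embeddings, and they are left undefined on compact sets disjoint from $X$.

Theorem~\ref{T:shrink} is proved in section~\ref{S:shrink}. In section~\ref{S:tracks} we show that $\G(S)$ satisfies \cc, using a variant of the train track partitions of \cite{hp}, \cite{gabai} and \cite{bb}.

The second half of theorem~\ref{T:shrink} lets us carry the Teichm\"uller space along. Let $B=\Teich(S)\cup\PML(S)$ be Thurston's compactification, which is a closed ball of dimension $2n+2$ \cite{flp}. Let $\Teich(S)\cup\EL(S)$ be the quotient of its subspace $\Teich(S)\cup\FPML(S)$ in which each element of $\G(S)$ is collapsed to a point.

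\begin{thm}\label{T:ball}
Some homeomorphism of $\Teich(S)$ onto itself extends to an embedding of $\Teich(S)\cup\EL(S)$ in $B$. Thus $\Teich(S)\cup\EL(S)$ is homeomorphic to the union of an open ball and a subset of its boundary sphere.
\end{thm}

Curve complexes are Gromov hyperbolic \cite{mm}, so a quasi-isometric embedding of one in another induces a topological embedding of their boundaries. Theorem~\ref{T:main} therefore has the following consequence.

\begin{cor}
Let $S'$ be an orientable surface of genus $g'$ with $p'$ punctures, where $3g'+p'\geq5$. If the curve complex of $S$ embeds quasi-isometrically in that of $S'$, then $3g+p\leq 3g'+p'$.
\end{cor}

\section{Preliminaries}\label{S:preliminaries}

\begin{defin}
A \emph{polytopal complex} is a finite regular CW complex $P$ whose closed cells, called \emph{faces}, are convex polytopes, each included affinely as a face in every larger one that contains it. Two faces may meet in a union of several faces. We fix a compatible metric $d$ on $P$ with $\diam P<1$.

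From now on a \emph{cell} means the relative interior $F$ of a convex polytope contained in a face of $P$, and $\partial F=\overline F\setminus F$. Every cell lies in a single open face. A \emph{partition} of $P$ is a finite cover $T$ of $P$ by pairwise disjoint cells such that the closure of each member of $T$ is a union of members of $T$.

The \emph{open star} $\st_TF$ of $F\in T$ is the union of the members of $T$ whose closures contain $F$. The \emph{closed star} $\St_TF$ is the union of these closures. The stars of a non-empty subset of $F$ are, by convention, the stars of $F$. For $T=T_j$ we write $\st_j$ and $\St_j$.
\end{defin}

The complement of $\st_TF$ is a union of closures of members of $T$, so $\st_TF$ is open. The members of $T$ in $\partial F$ have smaller dimension than $F$, so $\st_TF$ misses $\partial F$. An \emph{open embedding} will be a homeomorphism between two open subsets of $P$.

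\begin{lem}\label{L:cc}
If $\G$ satisfies \cc, then every neighborhood of an element $G$ contains $\St_jG$ for all large $j$, and $\G$ satisfies \usc.
\end{lem}
\begin{proof}
The compact sets $\St_jG$ decrease and their intersection is $G$, which gives the first assertion. The open set $\st_jG$ is a union of cells of $T_j$, so it contains each element of $\G$ that it meets. For large $j$ it serves as $V'$.
\end{proof}

\begin{lem}\label{L:usc}
Assume that $\G$ satisfies \usc.
\begin{enumerate}
\item[(a)] If a closed set $C\subset P$ misses an element $G$ of $\G$, then so does the closure of the union of all elements that meet $C$.
\item[(b)] If $e$ is an open embedding whose domain contains $X$, then the family $e(\G)=\{e(G)\colon G\in\G\}$ satisfies \usc.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply \usc\ to $V=P\setminus C$. The resulting $V'$ is disjoint from every element that meets $C$. For (b), given a neighborhood $V$ of $e(G)$, apply \usc\ to $e^{-1}(V)$ and take the image of the resulting neighborhood.
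\end{proof}

\begin{ex}\label{E:chain}
We describe a family that satisfies \cc, but for which no map as in \emb\ extends over $P$. Let $P=[-1,1]\times[0,1]$. Let $(t_a)_{a\in\mathbb Z}$ be a strictly increasing sequence with limits $-1$ and $1$. Choose closed intervals $J_1,J_2,\dots$, each lying in some $(t_a,t_{a+1})$, so that every $[t_a,t_{a+1}]$ is the limit of a subsequence of them. Let $\G$ consist of the two points $(\pm1,0)$ and the segments $G_i=J_i\times\{2^{-i}\}$.

Take an increasing sequence of finite sets $C_j\subset[-1,1]$ with dense union, such that $t_a\in C_j$ for $|a|\leq j$. To obtain $T_j$, divide $P$ into horizontal strips at all heights in $[2^{-j},1]$ that are multiples of $4^{-j}$. Cut the lowest strip vertically at the points $t_a$ with $|a|\leq j$. Cut any other strip at the points of $C_j$, omitting those in $J_i$ if the strip is adjacent to $G_i$. The resulting open rectangles, open edges and vertices form partitions as in \cc.

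A map of $P$ to itself that is constant on every $G_i$ is constant on each segment $[t_a,t_{a+1}]\times\{0\}$. Hence it identifies the two points $(\pm1,0)$.
\end{ex}

The next lemma shrinks all elements in one cell, provided that those in its boundary are already small.

\begin{lem}\label{L:squeeze}
For each cell $F$ and each $\varepsilon>0$ there is a number $\delta=\delta(F,\varepsilon)>0$ with the following property. Let $T$ be a partition that contains $F$, and let $N$ be an open set with $F\subset N\subset\st_TF$. Let $\G$ be a family with union $X$ that satisfies \usc. Assume that every element that meets $\overline F$ either lies in $F$, or lies in $\partial F$ and has diameter less than $\delta$. Then there are a compact set $Z\subset\partial F\setminus X$ and an open embedding $e\colon P\setminus Z\to P$ such that
\begin{enumerate}
\item $e(N)\subset N$, and $e$ is the identity near each point of $P\setminus(N\cup Z)$;
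\item $x$ and $e(x)$ always lie in the same cell of $T$;
\item $e$ maps $P\setminus\overline F$ onto itself;
\item $\diam e(G)<\varepsilon$ for every element $G\subset F$.
\end{enumerate}
\end{lem}
\begin{proof}
If $F$ is a point, the identity will do, so assume that it is not. Give $\overline F$ the Euclidean distance of some affine coordinates, scaled to have diameter $1$. Write $|C|$ for the diameter of $C\subset\overline F$ in this distance. Choose an integer $r\geq2$ such that $|C|\leq 2/r$ implies $\diam C<\varepsilon$. Then choose $\delta$ such that $\diam C<\delta$ implies $|C|<1/r$.

Fix $c\in F$ and let $R=P\setminus N$. Note that $R\cap\overline F=\partial F$. Call a compact set $D\subset\overline F$ \emph{free} if it misses $X\cap\partial F$. The \emph{cone} over $D$ is the union of $\{c\}$ and the segments $[c,x]$ with $x\in D$. It meets $\partial F$ in the same set as $D$ does, so the cone over a free set is free.

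We define free cones $D_1\subset\dots\subset D_r$. Let $D_1$ be the cone over the closure of the union of all elements $G\subset F$ with $|G|\geq1/r$. An element lying in $\partial F$ has an open neighborhood $V$ with $|V\cap\overline F|<1/r$. Hence $D_1$ is free, by lemma~\ref{L:usc}(a) applied to $P\setminus V$. Given $D_i$, consider the compact set
\[
E_i=\{x\in P\colon d(x,D_i)\leq d(x,R)\}.
\]
It contains $D_i$, and $E_i\cap R=D_i\cap\partial F$. In particular $E_i$ misses every element that lies in $\partial F$. Take the union of $E_i\cap\overline F$ and all elements that meet $E_i\cap F$, and let $D_{i+1}$ be the cone over the closure of this union. It is free by lemma~\ref{L:usc}(a). We put $Z=D_r\cap\partial F$.

If $x$ belongs to a cell $\sigma\subset\st_TF$ of $T$, then $c\in\overline\sigma$. So the segment $[c,x]$ is defined in $\overline\sigma$, and $(c,x]\subset\sigma$. It depends continuously on $x\in\st_TF$, because the affine structures of the faces of $P$ are compatible. For $1\leq i<r$ define functions on $P\setminus Z$ by
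\[
\alpha_i(x)=\begin{cases}\min\{1,\ d(x,D_i)/d(x,R)\}&\text{if }x\in N,\\ 1&\text{otherwise,}\end{cases}
\]
\[
\psi_i(x)=\begin{cases}\max\{\alpha_i(y)\colon y\in[c,x]\}&\text{if }x\in\st_TF,\\ 1&\text{otherwise.}\end{cases}
\]
We have $\alpha_i\leq\psi_i\leq1$, and $\alpha_i=1$ outside $E_i$. Since $E_i\cap R\subset Z$, both functions are equal to $1$ near each point of $R\setminus Z$. It follows that they are continuous. The function $\psi_i$ vanishes on $D_i\cap F$, because $D_i$ is a cone, and it does not decrease along segments issuing from $c$. Let
\[
\varphi=\frac{1+\psi_1+\dots+\psi_{r-1}}{r},\qquad
e(x)=\begin{cases}c+\varphi(x)(x-c)&\text{if }x\in\st_TF,\\ x&\text{otherwise.}\end{cases}
\]
The set $\{\varphi<1\}$ lies in $N$, and together with $x$ it contains $[c,x]$. This gives (1) and the continuity of $e$. Property (2) holds because $\varphi\geq 1/r>0$.

In polar coordinates about $c$, the set $\st_TF$ is an open subset of the infinite cone over the link of $c$, and $e$ has the form $(u,t)\mapsto(u,t\varphi(u,t))$. The second coordinate is continuous and strictly increasing in $t$, and lies between $t/r$ and $t$. Therefore $e$ is injective and open on $\st_TF$. By (1), it is an open embedding of $P\setminus Z$.

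The set $\st_TF\setminus F$ is a union of open segments $(c,x')$, where $(c,x')$ lies in a cell $\sigma\neq F$ and $x'\in\partial\sigma$. The point $x'$ is not in $\st_TF$, since otherwise $(c,x']$ would lie in a single cell. It is not in $\overline F$, since $\overline F$ is convex. Thus $x'\in R\setminus Z$ and $e$ is the identity near $x'$. Hence $e$ maps $(c,x')$ onto itself, and (3) follows.

It remains to check (4). Let $G\subset F$ be an element. If $\psi_i<1$ at some point of $G$, then $G$ meets $E_i$. In that case $G\subset D_{i+1}$, so $\psi_l=0$ on $G$ for all $l>i$. Consequently at most one of the functions $\psi_i$ is non-constant on $G$, and $\varphi$ varies on $G$ by at most $1/r$. The identity
\[
e(x)-e(y)=\varphi(x)(x-y)+(\varphi(x)-\varphi(y))(y-c)
\]
shows that $|e(G)|\leq|G|+1/r$. This is at most $2/r$ if $|G|<1/r$. If $|G|\geq1/r$, then $G\subset D_1$, so $\varphi=1/r$ on $G$ and $|e(G)|\leq1/r$. In both cases $\diam e(G)<\varepsilon$.
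\end{proof}

\section{Proof that \cc\ implies \emb}\label{S:shrink}

Fix partitions $T_j$ as in \cc. We shall construct open sets $W_k\supset X$ and open embeddings $f_k\colon W_k\to P$ such that
\[
\diam f_k(G)<2^{-k}\quad\text{for all }G\in\G .
\]
The map $f$ will be their limit on $X$. We begin with $W_0=P$ and the identity $f_0$. Assume that $f_0,\dots,f_k$ have been constructed.

We first divide a neighborhood of $X$ into cells with small images under $f_k$. They will come from infinitely many of the partitions. By recursion on $k$, say that a cell $\sigma$ is \emph{$k$-small in $T_j$} if
\[
\sigma\in T_j,\qquad j\geq k,\qquad \St_j\sigma\subset W_k,\qquad \diam f_k(\St_j\sigma)<2^{-k},
\]
and, in case $k>0$, the cell $\sigma$ is also $(k-1)$-small in $T_j$.

If $\sigma$ is $k$-small in $T_j$, then so are all cells of $T_j$ in $\st_j\sigma$, and all cells of $T_{j+1}$ contained in $\sigma$ are $k$-small in $T_{j+1}$. Indeed, the closed stars of these cells lie in $\St_j\sigma$. Let $U_j$ be the union of the cells that are $k$-small in $T_j$, and let $U_0=\emptyset$. The sets $U_j$ are therefore open and increasing. By lemma~\ref{L:cc}, their union $U$ contains $X$.

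Let $\Sigma_k$ consist, for all $j\geq1$, of the cells of $T_j$ that lie in $U_j\setminus U_{j-1}$. For such a cell $F$ we write $j(F)=j$ and $\st F=\st_jF$. The family $\Sigma_k$ is a cover of $U$ by disjoint cells, and each $U_j$ is the union of finitely many of them. It has the following properties.
\begin{enumerate}
\item[(i)] Each cell of $T_j$ contained in $U_j$ lies in a member of $\Sigma_k$. In particular this is true of the cells of $T_{j(F)}$ in $\st F$, and each element of $\G$ lies in a member of $\Sigma_k$.
\item[(ii)] If $F\in\Sigma_k$, then $\overline F\subset W_k$ and $\diam f_k(\overline F)<2^{-k}$. If $k>0$, then $F$ lies in a cell of $T_k$ and in a member of $\Sigma_{k-1}$.
\item[(iii)] If $F,F'\in\Sigma_k$ and $F'$ meets $\partial F$, then $j(F)\leq j(F')$ and $F'\subset\partial F$. Hence $\dim F'<\dim F$, and for a given $F'$ there are only finitely many such $F$.
\item[(iv)] If $F\in\Sigma_k$, then all other members that meet $\st F$ have dimension greater than $\dim F$.
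\end{enumerate}
Property (i) holds because $T_j$ refines the earlier partitions. Property (ii) follows from the definition of smallness and from (i) for $k-1$. In (iii), the set $U_{j(F')}$ is an open neighborhood of $F'$, so it meets $F$, and therefore $j(F)\leq j(F')$. Then $\partial F$ is a union of cells of $T_{j(F')}$, so it contains $F'$. In (iv), another member that meets $\st F$ contains by (i) a cell whose closure contains $F$, and (iii) applies.

Next we shrink the elements inside the members of $\Sigma_k$. Choose numbers $\varepsilon_F>0$ for $F\in\Sigma_k$, in order of decreasing dimension, subject to two requirements:
\begin{itemize}
\item $f_k$ sends subsets of $\overline F$ of diameter less than $\varepsilon_F$ to sets of diameter less than $2^{-k-1}$;
\item $\varepsilon_F\leq\delta(E,\varepsilon_E)$ for every $E\in\Sigma_k$ with $F\subset\partial E$.
\end{itemize}
This is possible by (ii) and (iii).

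For $m=0,1,\dots,\dim P$ we construct an open embedding $e^m$ of an open subset of $U$ into $U$ that moves each point within its member of $\Sigma_k$. We put $\G^{-1}=\G$. The domain of $e^m$ will contain all elements of $\G^{m-1}$, and the family $\G^m=e^m(\G^{m-1})$ will satisfy the following condition.
\begin{enumerate}
\item[$(*)_m$] If $F\in\Sigma_k$ and $\dim F\leq m$, then the elements of $\G^m$ in $F$ have diameter less than $\varepsilon_F$.
\end{enumerate}
All these families satisfy \usc, by lemmas~\ref{L:cc} and~\ref{L:usc}(b), and each of their elements lies in a member of $\Sigma_k$.

Suppose that $\G^{m-1}$ is given. For an $m$-dimensional member $F$, let $F^*$ be the union of the other $m$-dimensional members, and let
\[
N_F=\{x\in\st F\colon d(x,F)<2^{-j(F)}\text{ and }d(x,F)<d(x,F^*)\},
\]
where the distance to the empty set is infinite. These sets are open and pairwise disjoint. By (iv), $N_F$ contains $F$ and misses all members of smaller dimension.

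The sets $N_F$ form a locally finite family in $U$. Indeed, if the $2\rho$-ball about $x$ lies in $U_j$, then the $\rho$-ball about $x$ misses $N_F$ whenever $j(F)>j$ and $2^{-j(F)}<\rho$. This excludes only finitely many $F$.

By (iii), $(*)_{m-1}$ and the choice of the numbers $\varepsilon_F$, lemma~\ref{L:squeeze} applies to $F$, $\varepsilon_F$, $T_{j(F)}$, $N_F$ and $\G^{m-1}$. It provides a set $Z_F$ and an open embedding $e_F$. Since $Z_F\subset\overline{N_F}$, the set $U\setminus\bigcup Z_F$ is open. It contains all elements of $\G^{m-1}$. On this set let $e^m$ be equal to $e_F$ on each $N_F$ and to the identity elsewhere.

By property (1) of the lemma and local finiteness, $e^m$ is injective, and near each point it agrees with the identity or with a single $e_F$. Hence it is an open embedding. It preserves the members of $\Sigma_k$ by (2) and (i). It fixes the members of dimension less than $m$ pointwise, so $(*)_m$ follows from $(*)_{m-1}$ and (4).

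Let $e_k=e^{\dim P}\circ\dots\circ e^0$, and let $W_{k+1}$ be the open set on which this composition is defined. It contains $X$, and $e_k(W_{k+1})\subset U\subset W_k$. We put $f_{k+1}=f_k\circ e_k$. By $(*)_{\dim P}$ we have $\diam f_{k+1}(G)<2^{-k-1}$ for all $G\in\G$, which completes the induction.

We now pass to the limit. For $x\in X$ let $F_k(x)$ be the member of $\Sigma_k$ that contains $x$. For $l>k$ we have $f_l=f_k\circ e_k\circ\dots\circ e_{l-1}$. By (ii), each $e_i$ with $i\geq k$ moves every point of its domain within a member of $\Sigma_k$. Therefore
\[
f_l(x)\in f_k(F_k(x))\quad\text{for all }l\geq k .
\]
By (ii) again, the maps $f_l$ converge uniformly on $X$ to a map $f$, and
\begin{equation}\label{E:limit}
f(x)\in f_k\bigl(\overline{F_k(x)}\bigr)\quad\text{for all }k.
\end{equation}
Clearly $f$ is constant on the elements of $\G$.

Let $x\in G\in\G$, let $i\geq1$, and let $O=\st_iG$. Choose $k\geq i$ such that $\St_kG\subset O$. By (ii), $\overline{F_k(x)}\subset O\cap W_k$. Hence the open subset $\Omega=f_k(O\cap W_k)$ of $P$ contains $f(x)$.

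If $y\in X\setminus O$, then $F_k(y)$ lies in a cell of $T_i$ disjoint from $O$, so its closure also misses $O$. As $f_k$ is injective, \eqref{E:limit} gives $f(y)\notin\Omega$. Thus $f^{-1}(\Omega)\subset\st_iG$. By lemma~\ref{L:cc} the sets $\st_iG$ form a base of neighborhoods of $G$. So the map induced by $f$ on $X/\G$ is injective and has a continuous inverse on its image. This proves \emb.

Finally, let $Q$ and $A$ be as in the second half of theorem~\ref{T:shrink}. Let $A=A_0\subset A_1\subset\cdots$ be compact sets with union $P\setminus Q$. Each cell lies in $Q$ or in $P\setminus Q$, so all maps of the construction preserve $Q$ and its complement. In particular $f(X\cap Q)\subset Q$.

Assume inductively that $f_k$ maps $P\setminus Q$ onto itself. Then $B_k=A_k\cup f_k^{-1}(A_k)$ is a compact subset of $P\setminus Q$. We make two adjustments in the construction of $e_k$. If $F\subset P\setminus Q$, then all elements in $F$ are points, and we take $Z_F=\emptyset$ and let $e_F$ be the identity. If $F\subset Q$, we replace $N_F$ by $N_F\setminus B_k$.

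By (1)--(3) of lemma~\ref{L:squeeze}, $e_k$ now maps $P\setminus Q$ onto itself and is the identity on $B_k$. So the inductive assumption passes to $f_{k+1}$, we have $f_{k+1}=f_k$ on $B_k$, and $B_k\subset B_{k+1}$. Hence $f=f_k$ on $B_k$ for all $k$. It follows that $f(P\setminus Q)=P\setminus Q$ and that $f$ is the identity on $A$. Theorem~\ref{T:shrink} is proved.

\section{Proof that $\G(S)$ satisfies \cc}\label{S:tracks}

We use the terminology of \cite{ph}. Our train tracks are birecurrent and generic, so each switch has one large and two small half-branches. Let $V(\tau)$ be the cone of non-negative transverse measures on a track $\tau$, regarded as a set of measured laminations.

Given $\mu\in V(\tau)$, replace each branch $b$ by a band of width $\mu(b)$ foliated lengthwise, and glue the bands at the switches. For a finite train path $w$, let $\mu(w)$ be the total width of the leaves that run along $w$. We need two standard facts from \cite[Chapters 1--3]{ph}.
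\begin{enumerate}
\item[(T1)] The cones $V(\tau)$ of the finitely many standard tracks associated with a pants decomposition cover the space of measured laminations. Any two of them meet in a union of common faces, on which their linear structures agree. The sum of the absolute values of the Dehn--Thurston coordinates is linear on each cone and positive away from the origin.
\item[(T2)] The leaves of the support of $\mu\in V(\tau)$ are the geodesics determined by those bi-infinite train paths whose finite subpaths $w$ all have $\mu(w)>0$. If a measured lamination $\nu$ has the same support as $\mu$, then $\nu\in V(\tau)$, and $\nu(w)>0$ exactly when $\mu(w)>0$.
\end{enumerate}
We identify $\PML(S)$ with the set $P$ on which the sum in (T1) is equal to $1$. This makes it a polytopal complex. Below, $\tau$ is always a standard track.

A \emph{ray} at a switch $s$ of $\tau$ is a finite train path $u=(b_1,\dots,b_j)$ that leaves $s$ through its large half-branch. Left and right are understood with respect to the direction of travel. Let $s^L$ and $s^R$ be the branches that arrive at $s$ from the left and from the right through the small half-branches.

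We define a linear form $h_u$ on $V(\tau)$. It records the distance from the left side of the band $b_j$ to the singular leaf that starts at $s$, as long as that leaf follows $u$. For $j=1$ let $h_u(\mu)=\mu(s^L)$. If $u'$ extends $u$ by one branch and $a$ is the third branch at the intervening switch, let
\[
h_{u'}(\mu)=\begin{cases}h_u(\mu)+\mu(a)&\text{if $a$ merges with $u'$ from the left,}\\
h_u(\mu)-\mu(a)&\text{if $a$ diverges from $u'$ to the left,}\\
h_u(\mu)&\text{otherwise.}\end{cases}
\]
Let $V(\tau,u)$ be the closed convex cone of all $\mu\in V(\tau)$ such that
\[
0\leq h_{(b_1,\dots,b_i)}(\mu)\leq\mu(b_i)\quad\text{for }1\leq i\leq j.
\]

If $j=1$, then $V(\tau,u)=V(\tau)$. If $u$ has only one extension $u'$ by a branch, then $V(\tau,u')=V(\tau,u)$. Otherwise $u$ has a left extension $ub^L$ and a right extension $ub^R$, and we say that $u$ \emph{forks}. In this case we put $\ell_u(\mu)=h_u(\mu)-\mu(b^L)$, and the switch condition gives
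\begin{equation}\label{E:cut}
V(\tau,ub^L)=V(\tau,u)\cap\{\ell_u\leq0\},\qquad V(\tau,ub^R)=V(\tau,u)\cap\{\ell_u\geq0\}.
\end{equation}
In particular, the cones of the rays of a given length at a given switch cover $V(\tau)$.

Call two points of $P$ \emph{$j$-equivalent} if they lie in the same open face and belong to the same cones $V(\tau,u)$, for all $\tau$ and all rays $u$ of length at most $j$. Let $T_j$ be the finite set of equivalence classes. Clearly $T_{j+1}$ refines $T_j$.

\begin{lem}\label{L:partition}
$T_j$ is a partition of $P$.
\end{lem}
\begin{proof}
Let $\mu$ lie in an open face $\Phi$, and let $\sigma$ be its class. Consider all pairs $(\tau,u)$ such that $u$ forks, has length less than $j$, and $\mu\in V(\tau,u)$. For each of them $\overline\Phi\subset V(\tau)$, so $\ell_u$ is an affine function on $\overline\Phi$.

By \eqref{E:cut} and induction on the length of a ray, $\sigma$ consists of those $\nu\in\Phi$ at which all these functions have the same sign (negative, zero or positive) as at $\mu$. Thus $\sigma$ is a cell. Its closure is the subset of $\overline\Phi$ obtained by making the strict inequalities weak. By \eqref{E:cut} again, this is the intersection of $\overline\Phi$ with all cones $V(\tau,u)$ that contain $\mu$ and have $u$ of length at most $j$. Such an intersection is a union of classes.
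\end{proof}

We say that a train path $(a,b_i,\dots,b_j)$ \emph{joins} the ray $u=(b_1,\dots,b_j)$ \emph{from the left} if $a$ merges with $u$ from the left at the initial switch of $b_i$. For $i=1$ this means that $a=s^L$. Joining from the right is defined symmetrically.

\begin{lem}\label{L:sign}
Assume that $u$ forks and that $\mu\in V(\tau,u)$. Then $\ell_u(\mu)>0$ if and only if $\mu(wb^R)>0$ for some $w$ that joins $u$ from the left. Likewise, $\ell_u(\mu)<0$ if and only if $\mu(wb^L)>0$ for some $w$ that joins $u$ from the right.
\end{lem}
\begin{proof}
We disregard finitely many leaves in each band. We claim that the leaves of the last band of $u$ lying to the left of the position $h_u(\mu)$ arrive along paths that join $u$ from the left, and that the remaining leaves arrive along paths that join $u$ from the right.

This is clear for rays of length one. When a ray is extended by a branch, the marked position and the positions of the continuing leaves are translated by the same amount. The marked position lies in both closed bands, because $\mu\in V(\tau,u)$. So any new leaves that enter from the left lie to the left of it, and any that enter from the right lie to the right of it. The claim follows by induction.

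The leaves that go on along $b^L$ are those to the left of the position $\mu(b^L)$. Comparing this position with $h_u(\mu)$ proves the lemma.
\end{proof}

\begin{lem}\label{L:saturated}
Each element of $\G(S)$ lies in a single cell of $T_j$.
\end{lem}
\begin{proof}
Let $\mu$ and $\nu$ have the same support. By (T2) they belong to the same cones $V(\tau)$ and vanish on the same branches, so they lie in the same open face. If $u$ forks and both belong to $V(\tau,u)$, then $\ell_u(\mu)$ and $\ell_u(\nu)$ have the same sign, by (T2) and lemma~\ref{L:sign}. By \eqref{E:cut} and induction on the length of $u$, they belong to the same cones $V(\tau,u)$.
\end{proof}

\begin{lem}\label{L:stars}
If $G\in\G(S)$, then $\bigcap_j\St_jG=G$.
\end{lem}
\begin{proof}
Let $\mu\in G$ and $\nu\in\bigcap_j\St_jG$. For each $j$ the points $\mu$ and $\nu$ lie in the closure of one cell of $T_j$. This cell is contained in some $V(\tau)$, and for each switch of $\tau$ it is contained in the cone of some ray of length $j$ at that switch. These cones are closed, and one track $\tau$ occurs for infinitely many $j$. Passing to initial segments, we see that at every switch of this track there are rays $u$ of every length with $\mu,\nu\in V(\tau,u)$.

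Suppose that a leaf of $\mu$ crosses a leaf of $\nu$ transversally. Then suitable lifts of their train paths to the universal cover have linked endpoints. They must therefore merge at a switch, run together along a finite path, and separate in the opposite order. By (T2), after exchanging the names of $\mu$ and $\nu$ if necessary, there is a ray $v$ at a switch $s$ that forks and satisfies
\[
\mu(s^Lvb^R)>0,\qquad \nu(s^Rvb^L)>0 .
\]

Take a ray $u$ at $s$, longer than $v$, with $\mu,\nu\in V(\tau,u)$. The longest common initial segment $v'$ of $u$ and $v$ is a ray that forks. If $u$ turns left after $v'$, then $\ell_{v'}(\mu)\leq0$ by \eqref{E:cut}. But in this case $vb^R$ turns right after $v'$, so lemma~\ref{L:sign}, applied to $w=s^Lv'$, gives $\ell_{v'}(\mu)>0$. If $u$ turns right after $v'$, then $\ell_{v'}(\nu)\geq0$. In this case $vb^L$ turns left after $v'$, and the same lemma gives $\ell_{v'}(\nu)<0$. Both cases are impossible.

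Hence the supports of $\mu$ and $\nu$ do not cross. The support of a point of $G$ is minimal and filling, so the two supports coincide, and $\nu\in G$.
\end{proof}

Lemmas~\ref{L:partition}, \ref{L:saturated} and~\ref{L:stars} together say that $\G(S)$ satisfies \cc.

\section{Proofs of theorems \ref{T:main} and \ref{T:ball}}

\begin{proof}[Proof of the first assertion of theorem~\ref{T:main}]
By section~\ref{S:tracks} and theorem~\ref{T:shrink}, $\EL(S)$ embeds in the sphere $\PML(S)$. By \usc, the quotient map $\FPML(S)\to\EL(S)$ is closed, and its fibers are compact. Since $\FPML(S)$ is a dense proper subset of $\PML(S)$, it is not compact, and hence neither is $\EL(S)$. So the embedding omits a point of the sphere, and $\EL(S)$ embeds in $\R^{2n+1}$.
\end{proof}

For the second assertion we quote three results.
\begin{enumerate}
\item[(A)] $\EL(S)$ is locally $(n-1)$-connected and has the locally finite $n$-discs property \cite{gabai}. The latter means that for each open cover $\mathcal U$ and each sequence of maps of the $n$-disc into $\EL(S)$, there is a termwise $\mathcal U$-close sequence of maps whose images form a locally finite family.
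\item[(B)] For each open cover $\mathcal U$ of a locally $(n-1)$-connected metrizable space $Y$ there is an open cover $\mathcal V$ with the following property \cite[Proposition 4.1.7]{chigogidze}. If $\phi$ is a map into $Y$ from a metrizable space of dimension at most $n$, then any map of a closed subset that is $\mathcal V$-close to the restriction of $\phi$ extends to a map that is $\mathcal U$-close to $\phi$.
\item[(C)] Let $K$ be the $n$-skeleton of the $(2n+2)$-simplex. Under any map $K\to\R^{2n}$ the images of some two disjoint $n$-faces intersect. This is the van Kampen--Flores theorem \cite[Theorem 5.1.1]{matousek}.
\end{enumerate}

\begin{proof}[Proof of the second assertion of theorem~\ref{T:main}]
Let $\phi\colon K\to\EL(S)$ be a map, and let $\Delta$ and $\Delta'$ be disjoint $n$-faces of $K$. Apply (A) to the constant sequence $\phi|\Delta$. Only finitely many members of a locally finite family meet the compact set $\phi(\Delta')$, so $\phi|\Delta$ has arbitrarily close approximations that miss $\phi(\Delta')$. By (B), applied to $\Delta\cup\Delta'$, the maps of $K$ under which $\Delta$ and $\Delta'$ have disjoint images are dense in the uniform topology. They also form an open set.

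There are finitely many pairs $\Delta,\Delta'$. Hence a constant map into a given non-empty open set $Y\subset\EL(S)$ can be approximated by a map $K\to Y$ under which any two disjoint $n$-faces have disjoint images. By (C), $Y$ does not embed in $\R^{2n}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:ball}]
Let $P$ and $T_j$ be as in section~\ref{S:tracks}. Identify a collar of the boundary of $B$ with the polytopal complex $P\times[0,1]$, so that $Q=P\times\{0\}$ is the boundary. Let $\G$ consist of the sets $G\times\{0\}$ with $G\in\G(S)$ and of the points of $P\times(0,1]$.

Using common refinements and repeated barycentric subdivision, choose partitions $T'_j$ of $P$ with mesh tending to zero, such that $T'_j$ refines $T_j$ and all earlier $T'_i$. Let $T_j^+$ consist of the following cells:
\begin{itemize}
\item $\sigma\times\{0\}$ and $\sigma\times(0,2^{-j})$, where $\sigma\in T_j$;
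\item $\sigma'\times I$, where $\sigma'\in T'_j$ and $I$ is a vertex or an open edge of the subdivision of $[2^{-j},1]$ into intervals of length $2^{-j}$.
\end{itemize}
These are partitions of the collar, each refining the preceding one. The closed star of $G\times\{0\}$ in $T_j^+$ is $\St_jG\times[0,2^{-j}]$, and the closed stars of a point outside $Q$ shrink to that point. Thus $\G$ satisfies \cc.

Apply theorem~\ref{T:shrink} with $A=P\times[\frac12,1]$, and extend the resulting map by the identity over the rest of $B$. The extension restricts to a homeomorphism of $\Teich(S)$ onto itself and induces the required embedding.
\end{proof}

\begin{thebibliography}{99}

\bibitem{armentrout} S.~Armentrout, {\it A decomposition of $E^3$ into straight arcs and singletons}, Dissertationes Math. {\bf 68} (1970).

\bibitem{bean} R.~J.~Bean, {\it Decompositions of $E^3$ with a null sequence of starlike equivalent non-degenerate elements are $E^3$}, Illinois J. Math. {\bf 11} (1967), 21--23.

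\bibitem{bb} M.~Bestvina, K.~Bromberg, {\it On the asymptotic dimension of the curve complex}, Geom. Topol. {\bf 23} (2019), 2227--2276.

\bibitem{bing} R.~H.~Bing, {\it Upper semicontinuous decompositions of $E^3$}, Ann. of Math. {\bf 65} (1957), 363--374.

\bibitem{bcm} J.~Brock, R.~Canary, Y.~Minsky, {\it The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. {\bf 176} (2012), 1--149.

\bibitem{chigogidze} A.~Chigogidze, {\it Inverse Spectra}, North-Holland, Amsterdam, 1996.

\bibitem{daverman} R.~J.~Daverman, {\it Decompositions of Manifolds}, Academic Press, Orlando, 1986.

\bibitem{flp} A.~Fathi, F.~Laudenbach, V.~Po\'enaru, {\it Travaux de Thurston sur les surfaces}, Ast\'erisque {\bf 66--67} (1979).

\bibitem{gabai} D.~Gabai, {\it On the topology of ending lamination space}, Geom. Topol. {\bf 18} (2014), 2683--2745.

\bibitem{hp} S.~Hensel, P.~Przytycki, {\it The ending lamination space of the five-punctured sphere is the N\"obeling curve}, J. London Math. Soc. {\bf 84} (2011), 103--119.

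\bibitem{klarreich} E.~Klarreich, {\it The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. {\bf 16} (2022), 705--723.

\bibitem{ls} C.~J.~Leininger, S.~Schleimer, {\it Connectivity of the space of ending laminations}, Duke Math. J. {\bf 150} (2009), 533--575.

\bibitem{mm} H.~Masur, Y.~Minsky, {\it Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. {\bf 138} (1999), 103--149.

\bibitem{matousek} J.~Matou\v{s}ek, {\it Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

\bibitem{ph} R.~C.~Penner, J.~L.~Harer, {\it Combinatorics of Train Tracks}, Ann. of Math. Studies {\bf 125}, Princeton University Press, Princeton, 1992.

\end{thebibliography}
\end{document}
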